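\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\TARSKI}{\mathit{TARSKI}}

\title{A Short Proof of the Quantum Lower Bound for Tarski Fixed Points on the 2D Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone map from the grid $\{1,\ldots,n\}^2$ to itself always has a fixed point, by Tarski's theorem. Phillips \cite{Phi26} proved that a quantum algorithm needs $\Omega((\log n)^2)$ queries to find one, which is optimal. We give a short proof of this result. It has two ingredients: staircase-shaped instances defined by a one-line formula, and an adversary matrix that slides part of a staircase along the diagonal. No composition theorem is used. The only outside results we need are the spectral adversary method and Hilbert's inequality.
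\end{abstract}

\section{Introduction}

By a theorem of Tarski \cite{Tar55}, a monotone self-map of a complete lattice has a fixed point. Pure equilibria of supermodular games and values of simple stochastic games can be obtained as such fixed points \cite{EPRY20}, so it is natural to ask how many evaluations of the map it takes to find one.

The question is usually posed on the grid $[n]^k$. For $k=2$, one binary search run inside another finds a fixed point with $O((\log n)^2)$ queries \cite{DQY11}. Etessami, Papadimitriou, Rubinstein, and Yannakakis \cite{EPRY20} showed that randomized algorithms can do no better. Their hard instances, the \emph{herringbone functions}, push every point toward a hidden monotone path, the \emph{spine}, and push points of the spine along it toward the fixed point.

Phillips \cite{Phi26} proved the same bound for quantum algorithms. That proof first develops a composition theorem for adversary bounds with non-Boolean inner functions, and applies it to nested ordered search. It then encodes nested ordered search in spines made of rounded line segments, arranged in chunks and regions. A case analysis shows that any query is determined by seven queries on chunk boundaries.

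We replace both halves of this argument. Our spines have only horizontal and vertical segments, so the value at $(x,y)$ depends only on how $x$ and $y$ compare with one hidden sorted list. This removes the geometry. Our adversary matrix relates two lists when one arises from the other by shifting a run of consecutive entries, all by the same amount. The length of the run and the size of the shift each contribute a harmonic sum, and these are the two factors of $\log n$. This removes the composition theorem.

\subsection{Model}

Write $[n]=\{1,\ldots,n\}$, and let $\mathcal{L}_n^k$ be the set $[n]^k$ ordered coordinatewise. A map $f:\mathcal{L}_n^k\to\mathcal{L}_n^k$ is \emph{monotone} if $f(a)\le f(b)$ whenever $a\le b$.

\begin{definition}[$\TARSKI(n,k)$]
The input is an oracle for a monotone map $f:\mathcal{L}_n^k\to\mathcal{L}_n^k$. A correct output is any point $v$ with $f(v)=v$.
\end{definition}

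An algorithm has \emph{error $\epsilon$} if, on each input, its output is correct with probability at least $1-\epsilon$. \emph{Bounded error} means $\epsilon=1/3$. Section~\ref{sec:prelim} recalls how a quantum algorithm accesses the oracle.

\subsection{Our contributions}

We give a new proof of the main theorem of \cite{Phi26}.

\begin{theorem}\label{thm:main}
Every bounded-error quantum algorithm for $\TARSKI(n,2)$ makes $\Omega((\log n)^2)$ queries.
\end{theorem}

As in \cite{Phi26}, the hard instances have unique fixed points, and the bound carries over to higher dimensions.

\begin{corollary}\label{cor:higher}
For each $k\ge2$, every bounded-error quantum algorithm for $\TARSKI(n,k)$ makes $\Omega((\log n)^2)$ queries.
\end{corollary}

Deterministic algorithms match this bound for $k=2,3,4$ \cite{DQY11,FPS22,CLY26}. Our contribution is the proof, which consists of four short lemmas. All of them are proved in full in Section~\ref{sec:proof}.

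\section{Related Work}\label{sec:related}

Dang, Qi, and Ye \cite{DQY11} solved $\TARSKI(n,k)$ with $O((\log n)^k)$ queries. The exponent was brought down to $2$ in dimension three by \cite{FPS22} and in dimension four by \cite{CLY26}. Chen, Gao, Li, Rubinstein, and Yannakakis \cite{CGLRY26} recently gave an $O(5^k(\log n)^{\lceil\log_2k\rceil})$ bound for $k\ge3$.

The herringbone construction of \cite{EPRY20} was extended to higher dimensions in \cite{BPR25}. Classical lower bounds with larger powers of $\log n$ appear in \cite{CGLRY26,LW26,Zol26}. For quantum algorithms, Li, Ma, Yang, and Zhao proved $\Omega(k\log n)$ \cite{LMYZ26a}, and later $\Omega(k(\log n)^2)$ for $k\ge4$ and $\Omega((\log n)^3)$ for $k\ge8$ \cite{LMYZ26b}. The latter paper builds on the composition theorem of \cite{Phi26}. Its theorem for gaining a logarithmic factor doubles the dimension and starts from instances whose fixed points form an antichain. An antichain in one dimension is a single point, so that theorem does not give the planar bound. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{Phi26}.

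Our instances are a subfamily of the herringbone functions of \cite{EPRY20}. From \cite{Phi26} we keep the plan of hiding nested ordered search in them, and the device of dominating each query entrywise by a constant number of simpler ones. The way our staircase alternates between the two coordinates resembles the embedding of Liu and Wang \cite{LW26}. There, two groups of coordinates take turns holding consecutive subproblems placed in ordered boxes, and dimension $d$ becomes $4d+1$.

The spectral adversary method is due to Barnum, Saks, and Szegedy \cite{BSS03}; see also \cite{SS06,HLS07}. Weighting pairs by inverse distance and then applying Hilbert's inequality is the idea of H{\o}yer, Neerbek, and Shi \cite{HNS02} for ordered search. The composition theorems of \cite{HLS05,Phi26} change an inner instance only where the outer inputs differ, and estimate the resulting matrix block by block. We borrow both features. Their matrices are tensor products that move the inner instances independently, whereas ours uses one common shift.

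\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $h_m=1+\frac12+\cdots+\frac1m$, and $\sgn(a)\in\{-1,0,1\}$ for the sign of $a$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The entrywise product of matrices is $A\circ B$, and inequalities between matrices are entrywise. We use the standard facts that $\|A\otimes B\|=\|A\|\,\|B\|$ and that $0\le A\le B$ implies $\|A\|\le\|B\|$.

\paragraph{Quantum query model.} An input is a function $f:V\to G$ between finite sets, with elements of $G$ written in binary. A query applies the unitary $|v,a,w\rangle\mapsto|v,a\oplus f(v),w\rangle$. An algorithm starts in a fixed state, alternates queries with unitaries that do not depend on $f$, and measures to obtain its output. Only queries are counted.

\paragraph{Spectral adversary method.} Let $\mathcal{F}$ be a set of inputs. For $v\in V$, the \emph{distinguisher matrix} $D_v$ is the zero-one matrix indexed by $\mathcal{F}$ with $D_v[f,g]=1$ exactly when $f(v)\ne g(v)$.

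\begin{theorem}[\cite{BSS03}; see Theorem 3.1 of \cite{SS06} and \cite{HLS07}]\label{thm:adv}
Let $\varphi$ be a function on $\mathcal{F}$. Let $\Gamma\neq0$ be a nonnegative symmetric matrix indexed by $\mathcal{F}$ such that $\Gamma[f,g]=0$ whenever $\varphi(f)=\varphi(g)$. A quantum algorithm that computes $\varphi$ with error $\epsilon\in(0,1/2)$ makes at least
\[
\frac{1-2\sqrt{\epsilon(1-\epsilon)}}{2}\cdot\frac{\|\Gamma\|}{\max_{v\in V}\|\Gamma\circ D_v\|}
\]
queries.
\end{theorem}

\paragraph{Hilbert's inequality.} We also need the following classical estimate.

\begin{theorem}[see \cite{Cho83}]\label{thm:hilbert}
For every $N\ge1$, the matrix $H$ with entries $H[a,a']=1/(a+a'+1)$, for $0\le a,a'<N$, satisfies $\|H\|\le\pi$.
\end{theorem}

\section{Proof of the Lower Bound}\label{sec:proof}

An instance will be described by a sorted list $z_1<\cdots<z_m$ and a number $s$ that must be found. Whether $i\le s$ will be visible only to a query with a coordinate equal to $z_i$. Thus each comparison in the search for $s$ first requires a search for some $z_i$. In Section~\ref{sec:slides} we define a matrix on these descriptions and prove two norm bounds. In Section~\ref{sec:reduction} we turn the descriptions into monotone maps and conclude.

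\subsection{Sliding a Sorted List}\label{sec:slides}

Fix $n\ge10$ and put $m=\lfloor(n-2)^{1/3}\rfloor\ge2$. For $i\in[m]$, define the \emph{block}
\[
B_i=\{(i-1)m^2+2,\ \ldots,\ im^2+1\}.
\]
The blocks are consecutive disjoint intervals inside $\{2,\ldots,n-1\}$, each with $m^2$ elements.

\begin{definition}[Marked list]
A \emph{marked list} is a pair $(z,s)$, where $z\in Z=B_1\times\cdots\times B_m$ and the \emph{mark} $s$ lies in $\{0,\ldots,m\}$. We always set $z_0=1$ and $z_{m+1}=n$.
\end{definition}

\begin{definition}[Slide]
An ordered pair of marked lists $(z,s),(z',t)$ is a \emph{slide} if $s<t$ and, for some integer $d\ge0$,
\[
z'_i=\begin{cases} z_i+d & \text{if } s<i\le t,\\ z_i & \text{otherwise.}\end{cases}
\]
Its \emph{weight} is $\frac{1}{(t-s)(d+1)}$. It \emph{sweeps} $u\in[n]$ if $z_i\le u\le z'_i$ for some $i$ with $s<i\le t$.
\end{definition}

Let $R$ be the matrix indexed by marked lists whose entry in row $(z,s)$ and column $(z',t)$ is the weight of that pair if it is a slide, and $0$ otherwise. For $u\in[n]$, let $R_u$ be obtained from $R$ by keeping only the slides that sweep $u$. Our adversary matrix is
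\[
\Gamma=R+R^T.
\]

The first lemma bounds the numerator in Theorem~\ref{thm:adv}.

\begin{lemma}\label{lem:numerator}
$\|\Gamma\|\ge\frac12h_m(h_m-1)$.
\end{lemma}

\begin{proof}
Fix $s<t$ and $0\le d<m$. The fraction of $z\in Z$ for which the shifted list $z'$ is still in $Z$ is
\[
(1-d/m^2)^{t-s}\ge(1-1/m)^m\ge1/4.
\]
So the entries of $R$ sum to at least
\[
\frac{|Z|}{4}\sum_{d=0}^{m-1}\frac1{d+1}\sum_{0\le s<t\le m}\frac1{t-s}
=\frac{|Z|}{4}\,h_m\sum_{j=1}^m\frac{m+1-j}{j}
\ge\frac{(m+1)|Z|}{4}\,h_m(h_m-1).
\]
The entries of $\Gamma$ sum to twice as much, and $\Gamma$ has $(m+1)|Z|$ rows. Testing $\Gamma$ on the all-ones vector gives the bound.
\end{proof}

The second lemma will bound the denominator.

\begin{lemma}\label{lem:denominator}
$\|R_u\|\le\pi^2$ for every $u\in[n]$.
\end{lemma}

\begin{proof}
If $z_i\le u\le z'_i$ with $i\in[m]$, then $u\in B_i$. So $R_u=0$ unless $u$ lies in a block $B_i$, and in that case every slide that sweeps $u$ has $s<i\le t$ and $z_i\le u\le z'_i$ for this one index $i$. Discard the zero rows and columns of $R_u$. Label each remaining row $(z,s)$ and column $(z',t)$ by
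\[
(a,b)=(i-1-s,\ u-z_i)\qquad\text{and}\qquad(a',b')=(t-i,\ z'_i-u),
\]
respectively. All four numbers lie in $\{0,\ldots,m^2-1\}$.

Consider the submatrix with row label $(a,b)$ and column label $(a',b')$. The labels determine $s$, $t$, and $d=b+b'$, so for a slide in this submatrix each of $z,z'$ determines the other. Hence the submatrix has at most one nonzero entry in each row and each column. Every such entry equals
\[
\frac1{(t-s)(d+1)}=\frac1{(a+a'+1)(b+b'+1)}=H[a,a']\,H[b,b'],
\]
where $H$ is the Hilbert matrix of order $m^2$. The norm of the submatrix is therefore at most $H[a,a']H[b,b']$.

Now let $p,q$ be unit vectors. Let $P_{ab}$ be the norm of the part of $p$ on rows labeled $(a,b)$, and $Q_{a'b'}$ the norm of the part of $q$ on columns labeled $(a',b')$. Then $P$ and $Q$ are unit vectors too, and Theorem~\ref{thm:hilbert} gives
\[
|p^TR_uq|\le\sum_{a,b,a',b'}P_{ab}\,H[a,a']H[b,b']\,Q_{a'b'}=P^T(H\otimes H)Q\le\pi^2.\qedhere
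\]
\end{proof}

\subsection{Reduction to \texorpdfstring{$\TARSKI(n,2)$}{TARSKI(n,2)}}\label{sec:reduction}

A marked list $(z,s)$ cuts $[n]$ into the \emph{gaps} $[z_j,z_{j+1}]$ for $j=0,\ldots,m$. Let $r(u)$ be the index of the gap containing $u$, with ties broken toward gap $s$. Formally,
\begin{equation}\label{eq:rank}
r(u)=\bigl|\{i\in[m]: z_i<u,\text{ or } z_i=u \text{ and } i\le s\}\bigr|.
\end{equation}
The function $r:[n]\to\{0,\ldots,m\}$ is nondecreasing, and
\begin{equation}\label{eq:ties}
r(z_i)=\begin{cases} i & \text{if } 0\le i\le s,\\ i-1 & \text{if } s<i\le m+1.\end{cases}
\end{equation}
Our map moves $x$ one step toward the upper end of the gap of $y$, and moves $y$ one step toward the lower end of the gap of $x$.

\begin{definition}[Staircase function]
For a marked list $(z,s)$ and $(x,y)\in[n]^2$, let
\begin{equation}\label{eq:f}
f_{z,s}(x,y)=\bigl(x+\sgn(z_{r(y)+1}-x),\ \ y+\sgn(z_{r(x)}-y)\bigr).
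\end{equation}
\end{definition}

This is the herringbone function whose spine has corners $(z_0,z_0)$, $(z_1,z_0)$, $(z_1,z_1)$, $(z_2,z_1)$, and so on, as in Figure~\ref{fig:slide}. The proofs use only the formula.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[gray!30] (1,1) grid (14,14);
\draw[blue, very thick] (1,1)--(3,1)--(3,3)--(5,3)--(5,5)--(8,5)--(8,8)--(11,8)--(11,11)--(14,11)--(14,14);
\draw[red, very thick, dashed] (5,3)--(6,3)--(6,6)--(9,6)--(9,9)--(11,9);
\fill[blue] (5,3) circle (0.28);
\fill[red] (11,9) circle (0.28);
\foreach \pos/\idx in {1/0,3/1,5/2,8/3,11/4,14/5} {
  \node[below] at (\pos,0.9) {$z_{\idx}$};
  \node[left] at (0.9,\pos) {$z_{\idx}$};
}
\end{tikzpicture}
\caption{A slide with $s=1$, $t=3$, and $d=1$, drawn with shortened blocks. The spine of $f_{z,s}$ is solid and its fixed point is the lower dot. The spine of $f_{z',t}$ takes the dashed route instead, and its fixed point is the upper dot.}
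\label{fig:slide}
\end{figure}

We check that these are valid instances.

\begin{lemma}\label{lem:valid}
The function $f_{z,s}$ is a monotone self-map of $\mathcal{L}_n^2$, and its only fixed point is $(z_{s+1},z_s)$. Different marked lists give different functions.
\end{lemma}

\begin{proof}
For $a,b\in[n]$, the number $a+\sgn(b-a)$ is the median of $a-1$, $b$, and $a+1$. It lies in $[n]$ and is nondecreasing in both $a$ and $b$. Since $z_{r(y)+1}$ and $z_{r(x)}$ are nondecreasing in $y$ and $x$, the map is monotone.

A point $(x,y)$ is fixed exactly when $x=z_{r(y)+1}$ and $y=z_{r(x)}$. By \eqref{eq:ties}, this holds for $(z_{s+1},z_s)$. Conversely, let $(x,y)$ be fixed and put $j=r(x)$, so that $y=z_j$. If $j>s$, then $r(y)=j-1$, so $x=z_j$ and $r(x)=j-1$, a contradiction. Hence $j\le s$, which gives $r(y)=j$ and $x=z_{j+1}$. Now $r(z_{j+1})=j$ forces $j+1>s$, so $j=s$.

Finally, $z_{r(x)}$ is the only $y$ at which the second coordinate of $f_{z,s}(x,y)$ equals $y$. So the function determines the set $\{z_{r(x)}:x\in[n]\}$, which is $\{z_0,\ldots,z_m\}$ by \eqref{eq:ties}. Its fixed point then determines $s$.
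\end{proof}

Next, a query can detect a slide only if one of its two coordinates is swept.

\begin{lemma}\label{lem:local}
If the slide $(z,s),(z',t)$ sweeps neither $x$ nor $y$, then $f_{z,s}(x,y)=f_{z',t}(x,y)$.
\end{lemma}

\begin{proof}
Let $u\in\{x,y\}$ and $0\le i\le m+1$. If $s<i\le t$, then $u$ is strictly below both $z_i$ and $z'_i$ or strictly above both. Otherwise $z_i=z'_i$, and $i\le s$ holds exactly when $i\le t$. In both cases $\sgn(z_i-u)=\sgn(z'_i-u)$, and $i$ is counted in \eqref{eq:rank} for both marked lists or for neither. So the two marked lists give the same $r(x)$, the same $r(y)$, and the same two signs in \eqref{eq:f}.
\end{proof}

The theorem and its corollary now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{F}$ be the set of staircase functions, identified with the marked lists by Lemma~\ref{lem:valid}. Let $\varphi(f)$ be the unique fixed point of $f\in\mathcal{F}$. Any algorithm for $\TARSKI(n,2)$ computes $\varphi$. The two fixed points in a slide are different, because their second coordinates satisfy $z_s<z_t\le z'_t$. Thus Theorem~\ref{thm:adv} applies to $\Gamma$.

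For every query $(x,y)$, Lemma~\ref{lem:local} gives $0\le R\circ D_{(x,y)}\le R_x+R_y$. Since $D_{(x,y)}$ is symmetric, Lemma~\ref{lem:denominator} yields
\[
\|\Gamma\circ D_{(x,y)}\|\le2\|R\circ D_{(x,y)}\|\le2\bigl(\|R_x\|+\|R_y\|\bigr)\le4\pi^2.
\]
By Lemma~\ref{lem:numerator} and Theorem~\ref{thm:adv}, an algorithm with error $\epsilon\in(0,1/2)$ makes at least
\[
\frac{1-2\sqrt{\epsilon(1-\epsilon)}}{16\pi^2}\;h_m(h_m-1)
\]
queries. This holds for every $n\ge10$. As $h_m\ge\ln(m+1)>\frac13\ln(n-2)$, the bound is $\Omega((\log n)^2)$ for $\epsilon=1/3$, and indeed for any fixed $\epsilon<1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Extend each $f\in\mathcal{F}$ to $\mathcal{L}_n^k$ by $v\mapsto(f(v_1,v_2),1,\ldots,1)$. The extension is monotone, and its only fixed point is $(\varphi(f),1,\ldots,1)$. The distinguisher matrix at $v$ is $D_{(v_1,v_2)}$, so the same $\Gamma$ gives the same bound.
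\end{proof}

\section{Conclusion and Future Work}

Axis-parallel spines are already as hard as general monotone maps in the plane, up to a constant factor. On them, the two logarithms come from the two parameters of a slide, and a query cuts out a matrix controlled by a product of two Hilbert matrices.

It would be interesting to find moves with three or more parameters in higher dimensions, so that the larger quantum lower bounds of \cite{LMYZ26b} could also be read off from one explicit matrix. A first target is dimension six, where $\Omega((\log n)^3)$ queries are needed classically \cite{Zol26}.

\end{document}
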